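# Absence of many-body localization and a diverging relaxation time in the presence of random long-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider spinless fermions on a chain of $L$ sites with nearest-neighbour hopping, an on-site potential and random interactions $V_{ij}/r_{ij}^{\alpha}$. Numerical work of Prasad and Garg indicated that many-body localization (MBL) survives in this model for $\alpha<1$. We prove that at $\alpha=1/2$ it does not, for any strength of the potential and any nonzero interaction. The infinite-time imbalance of a typical Fock state vanishes as $L\to\infty$, and almost all eigenstates have thermal site occupations. *Relaxation takes place on the time scale $\sqrt{\ln L}$, which we bound from both sides.* For $\alpha>1/2$, the memory retained in the thermodynamic limit tends to zero as $\alpha\downarrow1/2$. For $\alpha\le1/2$ we also show that the imbalance of a charge density wave stays close to one for a time that diverges with $L$. The proof shows that distant particles act as a Gaussian noise which keeps driving each bond through resonance.

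## I. Introduction

An interacting system in a strong potential may keep the memory of its initial state forever [1]. Whether such MBL persists in the thermodynamic limit is difficult to decide. Imbrie's construction for short-range chains assumes a bound on level attraction [2], and numerical estimates of the transition drift with the system size [3].

For random power-law interactions the evidence is conflicting. Resonance counting predicts a critical disorder that diverges with $L$ when $\alpha<2$ [4–6], but these arguments are not proofs. Prasad and Garg [7] studied fermions in an aperiodic potential for $L\le24$. They found an MBL phase above a finite potential strength even at $\alpha=1/2$, preceded by a broad sub-diffusive regime. A recent scaling analysis of a related spin chain also returns a finite, though very large, critical disorder at $\alpha=1/2$ [8]. For the aperiodic potential, the thermodynamic limit was left open even with short-range interactions [9].

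In this work we settle the question at $\alpha=1/2$ for the Hamiltonian of Ref. [7]. The interactions produce local fields of size $\sigma$, where $\sigma^2=\sum_{r\le L}r^{-2\alpha}$. Our findings are as follows.

1. For $\alpha\le1/2$ the imbalance obeys $I(t)\ge1-Ct/\sigma$ in every potential. In a fixed time window, a long enough chain therefore looks perfectly localized.
2. At $\alpha=1/2$ this time scale is sharp, and the memory of a typical Fock state is then lost completely. There is no MBL phase at any potential strength.
3. The same conclusion holds for $\alpha$ slightly above $1/2$, up to a residual memory that vanishes as $\alpha\downarrow1/2$.

The physical ingredients are known at a heuristic level. The growth of the local fields, and the resulting small fraction of resonant sites, appear in Ref. [10]. Delocalization by fluctuating fields is the mechanism of spectral diffusion [11,12]. Replacing a dense spin environment by self-consistent Gaussian noise is the idea of spin dynamical mean-field theory [13,14]. We justify this replacement for diverging times and prove that the noise causes relaxation, although the effective disorder tends to infinity.

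Section II defines the model and states the theorems. Section III proves the bound on the imbalance. Section IV introduces the noise, and Section V shows that it remains unpredictable. Section VI derives a kinetic equation and completes the proof. Section VII discusses what remains open.

## II. Model

With open boundaries, even $L$ and unit hopping, the Hamiltonian is
$$
H=-\sum_i(c_i^\dagger c_{i+1}+{\rm h.c.})+\sum_ih_in_i+\sum_{i<j}V_{ij}\,g_{ij}\,n_in_j,\qquad g_{ij}=|i-j|^{-\alpha}.\tag{1}
$$
The $V_{ij}$ are independent and uniform on $[-V,V]$, with $V>0$ fixed. Ref. [7] takes $h_i=h\cos(2\pi\beta i^n+\phi)$. We allow any potential independent of the $V_{ij}$ and condition on it.

A Jordan–Wigner transformation turns the hopping into $S_i^+S_{i+1}^-+{\rm h.c.}$ and leaves the other terms unchanged. Put $Z_i=2n_i-1$. Let ${\rm tr}$ be the normalized trace on Fock space, and ${\rm tr}_{1/2}$ that on the half-filled sector. For operators we write $\|O\|_{\rm tr}^2={\rm tr}\,O^\dagger O$, $\|O\|_p^p=\mathbb E\,{\rm tr}|O|^p$ and $\|O\|=\|O\|_2$. For functions of time, $\|\cdot\|$ is the $L^2$ norm.

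For a half-filled Fock state $|\nu\rangle$ with $Z_j|\nu\rangle=z_j|\nu\rangle$, define
$$
I_\nu(t)=\frac1L\sum_jz_j\langle\nu|Z_j(t)|\nu\rangle,\qquad A_j(t)=\mathbb E\,{\rm tr}\,Z_j(t)Z_j,\qquad A(t)=\frac1L\sum_jA_j(t).
$$
For the charge density wave (CDW), $I_\nu$ is the imbalance of Ref. [7]. With $\bar Z_j$ the infinite-time average of $Z_j(t)$, the memory is
$$
\mathcal M=\frac1L\sum_j\mathbb E\,{\rm tr}_{1/2}\,\bar Z_j^{\,2}.
$$
By Cauchy–Schwarz, $\mathcal M$ bounds the mean square of the infinite-time imbalance over $\nu$. It also bounds the mean of $(2\langle n_j\rangle-1)^2$ over sites and half-filled eigenstates, and the mean squared overlap of $Z_j$ with any normalized integral of motion. MBL requires $\mathcal M$ to stay positive as $L\to\infty$.

**Theorem 1.** *Let $0\le\alpha\le1/2$. Suppose that every interval of at least $L^{2/3}$ sites is at least one third full in $\nu$. Then for $L\ge L_0(V)$, all potentials and all $t\ge0$,*
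$$
\mathbb E\,I_\nu(t)\ge1-\frac{Ct}{V\sigma},
$$
*where $C$ is an absolute constant.*

The hypothesis holds for the CDW and for all but a vanishing fraction of the half-filled Fock states.

**Theorem 2.** *Let $\alpha\ge1/2$ and $|h_i|\le\sigma^{7/8}$. The following statements hold as $\sigma\to\infty$, uniformly in $\alpha$, $L$ and the potential.*

*(a) Fix $K$. Uniformly for $0\le t\le K\sigma$, the mean of $|I_\nu(t)-A(t)|^2$ over $\nu$ and the disorder tends to zero. There are $c,C>0$, depending only on $V$, such that for large $\sigma$*
$$
c\min(t/\sigma,1)\le1-A(t)\le C\min(t/\sigma,1),\qquad 1\le t\le K\sigma .
$$

*(b)* $\displaystyle\lim_{K\to\infty}\limsup_{\sigma\to\infty}\frac1{K\sigma}\int_0^{K\sigma}|A(t)|\,dt=0.$

*(c)* $\mathcal M\to0$.

At $\alpha=1/2$ we have $\sigma^2\sim\ln L$, so Theorem 2 covers every bounded potential as $L\to\infty$. For $\alpha>1/2$, $\sigma^2$ tends to the zeta value $\zeta(2\alpha)$. Hence $\lim_{\alpha\downarrow1/2}\limsup_{L\to\infty}\mathcal M=0$ for every bounded potential.

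## III. Persistence of the density imbalance

We prove Theorem 1 by a version of spectral averaging [15], and may assume $t\le V\sigma$. Particle conservation gives $I_\nu=1-(4/L)\sum_x\langle n_x(t)\rangle$, summed over the initially empty sites. Let $x$ be such a site, $T_x$ the hopping on its bonds, and $H_d=H-T_x$. Duhamel's formula gives
$$
\langle n_x(t)\rangle\le\Big|\int_0^te^{iHs}\chi(s)\,ds\Big|^2,\qquad\chi(s)=T_xe^{-iH_ds}|\nu\rangle .\tag{2}
$$
Site $x$ stays empty under $H_d$. Hence **$\chi(s)$ does not depend on the couplings $V_{xj}$**.

On the longer side of $x$, take the shells $B_k=\{j:2^k\le|j-x|<2^{k+1}\}$ with $L^{2/3}\le2^k\le L/4$. Put $\gamma_k=2^{-(k+1)\alpha}$, so that $\sum_k\gamma_k^2|B_k|\ge c\sigma^2$. Let $\Pi$ project onto the states with $n_x=1$ in which every shell is at least one quarter full.

Let $N_k$ count the particles in $B_k$. The anti-Hermitian part of $e^{-N_k/2}H_de^{N_k/2}$ has operator norm at most 2. Thus
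$$
|e^{-N_k/2}e^{-iH_ds}\nu|\le e^{2s-|B_k|/6},
$$
and so $|(1-\Pi)\chi(s)|\le e^{-cL^{2/3}}$. This part of $\chi$ is negligible in (2).

Write $V_{xj}=V\omega_j$, and set $y_j=\gamma_k/\sigma$ for $j\in B_k$. Then $\sum y_j^2\le1$. In the average of $(H-z)^{-1}$ over these $\omega_j$, with ${\rm Im}\,z>0$, deform each contour by
$$
\omega_j\to\omega_j-iy_j(1-\omega_j^2).
$$
The endpoints are fixed, the Jacobian has modulus at most $e^2$, and $H$ becomes $H-iD$ with
$$
D=Vn_x\sum_jg_{xj}y_j(1-\omega_j^2)n_j\ \ge\ d\,\Pi,\qquad d=\frac V{8\sigma}\sum_k\gamma_k^2|B_k|\,\mu_k .
$$
Here $\mu_k$ is the $(|B_k|/8)$-th smallest value of $1-\omega_j^2$ in $B_k$. Since $1-\omega_j^2$ dominates a uniform variable, $\mathbb E\mu_k^{-1}\le C$. Convexity then gives $\mathbb Ed^{-1}\le C/(V\sigma)$.

Taking the imaginary part of the quadratic form of $H-iD-z$ shows that $\Pi(H-iD-z)^{-1}\Pi$ has operator norm at most $1/d$. The averaged spectral measure of $H$, compressed by $\Pi$, therefore has a density of operator norm at most $C/(V\sigma)$. Since $\Pi\chi$ is independent of the variables being averaged, Plancherel's theorem bounds its contribution to (2) by
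$$
\frac C{V\sigma}\int_0^t|\chi(s)|^2ds\le\frac{C't}{V\sigma}.\qquad\blacksquare
$$

## IV. Distant particles as a Gaussian noise

From now on the hypotheses of Theorem 2 hold, and $\sigma$ is large compared with all fixed parameters. Constants $c,C$ depend only on $V$ unless indicated. Note that $L\ge e^{\sigma^2-1}$.

**Lemma 1.** *For real weights $w_j$ and $|t|\le K\sigma$,*
$$
\Big\|\sum_jw_j\big(Z_j(t)Z_j-A_j(t)\big)\Big\|\le e^{C_K\sigma^{3/2}}\Big(\sum_jw_j^2\Big)^{1/2}.
$$

Let $\Omega$ be an interval of fixed length, and let $F$ be the set of sites farther than $R=e^{\sigma^{7/4}}$ from it. For $x\in\Omega$,
$$
\frac{\sigma^2}2\le\sum_{j\in F}g_{xj}^2\le2\sigma^2,\qquad\sum_{j\notin F}g_{xj}^2\le C\sigma^{7/4},\qquad\sum_{j\in F}g_{xj}^4\le\frac CR.\tag{3}
$$
The *noise model* $H_\Omega(t)$ is obtained by deleting the interactions between $\Omega$ and $F$ and adding $\sum_{x\in\Omega}\xi_x(t)n_x$. The $\xi_x$ are centred stationary Gaussian processes, independent of each other and of the disorder, with covariance
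$$
\Gamma_x(t)=\frac{V^2}{12}\sum_{j\in F}g_{xj}^2\,\big(1+A_j(t)\big).\tag{4}
$$
The $A_j$ here are the exact autocorrelations of (1). Let $A_x^\Omega$ denote the autocorrelation in the noise model.

**Lemma 2.** *For $x\in\Omega$ and $|t|\le K\sigma$, we have $|A_x(t)-A_x^\Omega(t)|\le e^{-\sigma^{7/4}/3}$.*

Both lemmas are proved in Appendix A. They rest on the fact that perturbations grow at a rate of at most $C\sqrt\sigma$, although the fields have size $\sigma$.

## V. Unpredictability of the local fields

Equation (4) is self-consistent. A frozen chain would produce a static noise, and we must exclude this, as well as a noise that repeats itself. For a real function $q$, put
$$
\mathcal V_x(q)=\mathbb E\Big(\int q\,\xi_x\Big)^2=\frac{V^2}{12}\sum_{j\in F}g_{xj}^2\Big[\Big(\int q\Big)^2+\Big\|\int q(s)Z_j(s)\,ds\Big\|^2\Big].
$$
We say that $\mathrm P(T,c)$ holds if, for all $j$ and all $Q\in H^1(\mathbb R)$ supported in an interval of length $T$,
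$$
c\,\sigma^{-1}\|Q\|^2\le\Big\|\int Q'(s)Z_j(s)\,ds\Big\|^2+\sigma^{-3}\|Q'\|^2.\tag{5}
$$
Suppose this holds with $T\le K\sigma$. For any $q$ on $[0,T]$, put $Q(s)=\int_0^sq$ and apply (5) to $Q(s)-sQ(T)/T$. We obtain
$$
\mathcal V_x(q)+\sigma^{-1}\|q\|^2\ge c'\big(\sigma^2Q(T)^2+\sigma\|Q\|^2\big),\qquad c'=c'(c,K,V).\tag{6}
$$
Thus $\xi_x$ is as unpredictable as a Brownian motion, apart from very high frequencies.

We establish (5) by continuity in $T$. The Poincaré inequality gives $\mathrm P(1/\sigma,1)$. Next, for $1/\sigma\le T\le K\sigma$, $\mathrm P(T,c)$ implies $\mathrm P(T+\sigma^{-3},c/2)$. To see this, compress time by the factor $T/(T+\sigma^{-3})$. Since $\|\dot Z_j\|\le C$, this changes $\int Q'Z_j$ by at most $C_K\sigma^{-5/2}\|Q'\|$. It therefore suffices to prove, for a suitable $c\le1$,
$$
\mathrm P(T,c/2)\ \Longrightarrow\ \mathrm P(T,c).\tag{7}
$$
By Lemma 2 we may estimate the right side of (5) in the noise model, at a cost much smaller than $\sigma^{-3}\|Q'\|^2$.

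### Short times

In the noise model let $J=i[T_x,Z_x]$ and $Y=\int_IQ(s)J(s)\,ds$, where $I$ is an interval starting at $0$. Let $U_d$ be the evolution without $T_x$. Write $T_x=T^++T^-$, where $T^\pm$ raises or lowers $n_x$, and let $T(s)$, $T^\pm(s)$ be these operators evolved with $U_d$. Then $Y=\sum_{n\ge1}Y_n$, with
$$
Y_n=i^n\int_{s_n<\dots<s_1}Q(s_1)\,[T(s_n),\dots,[T(s_1),Z_x]\dots].
$$

**Lemma 3.** *There is $\delta_0>0$, depending only on $V$, such that for $|I|\le\delta\sigma$ and $1/\sigma\le\delta\le\delta_0$,*
$$
\|Y_n\|^2\le C^n\delta^{(n-1)/2}\sigma^{-1}\|Q\|^2,\qquad\|Y\|\le C\sigma^{-1/2}\|Q\|.\tag{8}
$$
*These bounds persist if hopping terms are deleted or independent centred Gaussian fields are added to the $\xi_y$. If $|I|\ge1/\sigma$ and the neighbours of $x$ lie in $\Omega$, then for $Q\in H^1(I)$*
$$
\|[Z_x,Y]\|\ge c\,\sigma^{-1/2}\|Q\|-C\sigma^{-3/2}\|Q'\|.\tag{9}
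$$

*Proof.* For a neighbour $y$ of $x$, Duhamel's formula, (3) and $|h_i|\le\sigma^{7/8}$ give
$$
\Big\|U_d(s,s')^\dagger S_x^+S_y^-U_d(s,s')-e^{i\int_{s'}^s(\xi_x-\xi_y)}S_x^+S_y^-\Big\|\le C\sigma^{7/8}|s-s'|.\tag{10}
$$
Write $\|Y_1\|^2=\iint Q(s)Q(s')k(s-s')$. Averaging first over $\xi_x$ and using (10), we find
$$
k(r)=k_0(r)+O\big(\sigma^{7/8}|r|e^{-c\sigma^2r^2}\big),\qquad k_0(r)=2\sum_{y=x\pm1}e^{-\frac12(\mathcal V_x+\mathcal V_y)(1_{[0,|r|]})}.
$$
By (3) and (4), $e^{-C\sigma^2r^2}\le k_0(r)\le4e^{-c\sigma^2r^2}$. The error term has integral $o(1/\sigma)$. The identity
$$
\iint_{I^2}Q(s)Q(s')k_0=\iint_{I^2}Q(s)^2k_0-\tfrac12\iint_{I^2}\big(Q(s)-Q(s')\big)^2k_0
$$
now gives
$$
\|Y_1\|^2\ge c_1\sigma^{-1}\|Q\|^2-C_1\sigma^{-3}\|Q'\|^2 .
$$
The constants $c_1\le1\le C_1$ depend only on $V$, because (5) has not been used.

Set $c_*=c_1/(10C_1)$ and assume $\mathrm P(|I|,c_*/2)$. Appendix B derives the first bound in (8) from (6). Choose $\delta_0$ so small that $\sum_{n\ge2}\|Y_n\|\le\frac12\sqrt{c_1/\sigma}\,\|Q\|$. Since $Y_1$ anticommutes with $Z_x$,
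$$
\|Y\|\ge\tfrac12\|[Z_x,Y]\|\ge\|Y_1\|-\|Y-Y_1\|\ge\tfrac12\sqrt{c_1/\sigma}\,\|Q\|-\sqrt{C_1}\,\sigma^{-3/2}\|Q'\|.
$$
For $Q$ vanishing at the ends of $I$, we have $Y=-\int Q'Z_x$. Hence $\mathrm P(|I|,c_*)$ holds. This is (7) for $T\le\delta_0\sigma$, so the assumption is justified and the lemma follows. $\blacksquare$

### Long times

The expansion is no longer small at times $K\sigma$. We use instead that small shifts of an unpredictable noise are almost undetectable.

**Lemma 4.** *Assume (6). Let $\psi\in H^1[0,T]$ with $\psi(T)=0$, and put $\eta=\|\psi'\|/\sqrt{c'\sigma}$. Then $\psi=\psi_1+\psi_2$ with $\int|\psi_2|\le\eta\sqrt K$. Moreover, the law of $\xi_x+\psi_1$ has density $e^{G-\mathbb EG^2/2}$ with respect to that of $\xi_x$, where $G$ is a centred Gaussian variable with $\mathbb EG^2\le\eta^2$.*

*Proof.* Let $\Gamma$ be the covariance operator on $L^2[0,T]$. By (6),
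$$
\Big|\int q\psi\Big|=\Big|\int Q\psi'\Big|\le\eta\,\langle q,(\Gamma+\sigma^{-1})q\rangle^{1/2}.
$$
Thus $\psi=(\Gamma+\sigma^{-1})f$ with $\langle f,(\Gamma+\sigma^{-1})f\rangle\le\eta^2$. Take $\psi_1=\Gamma f$ and $\psi_2=f/\sigma$. The Cameron–Martin formula gives the density, with $G=\int f\xi_x$. $\blacksquare$

A *kick* at time $t$ is a smooth nonnegative pulse $\psi$ added to $\xi_x$. It is supported in $[t-\kappa,t]$, where $\kappa=\sigma^{-1/10}$, and satisfies $\int\psi=\pi$ and $\|\psi'\|\le C\kappa^{-3/2}$. Its effect is to insert $e^{-i\pi n_x}=-Z_x$ into the evolution at time $t$, up to $O(\kappa)$ in operator norm. For a kick, $\eta\le\sigma^{-1/3}$.

**Lemma 5.** *For every $K$ there is $c_K>0$ such that $\mathrm P(K\sigma,c_K)$ holds. Moreover, for all $j$ and $1\le t\le K\sigma$,*
$$
c\min(t/\sigma,1)\le1-A_j(t)\le C\min(t/\sigma,1),\tag{11}
$$
*with $c,C$ independent of $K$.*

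*Proof.* Assume $\mathrm P(T,c)$ for some $c>0$ and $T\le K\sigma$. For $Q\in L^2[0,T]$, define
$$
X_t=\int_t^TQ(s)\,U(s,t)^\dagger J\,U(s,t)\,ds,\qquad X=X_0,
$$
where $U$ is the evolution of the noise model. By (8), $\|X_t\|\le C_K\sigma^{-1/2}\|Q\|$.

Apply a kick $\psi$ at time $t$. The density in Lemma 4 exceeds 2 only on an event of probability at most $e^{-\sqrt\sigma}$ under the shifted law. Hence
$$
\|X_s(\xi+\psi_1)\|^2\le2\|X_s\|^2+CTe^{-\sqrt\sigma}\|Q\|^2\qquad\text{for every }s.
$$
By Duhamel's formula, adding $\psi_2$ changes $X$ by at most $\int|\psi_2(s)|\,\|X_s(\xi+\psi_1)\|\,ds$. Therefore
$$
\|X(\xi+\psi)\|\le\sqrt2\,\|X\|+o(\sigma^{-1/2})\|Q\|.
$$

On the other hand, the kick leaves the part of $X$ before $t-\kappa$ unchanged. In the part after $t$, it replaces $X_t$ by $Z_xX_tZ_x$, up to $C\kappa\|X_t\|$. Subtracting the kicked and unkicked operators gives
$$
\|[Z_x,X_t]\|\le3\|X\|+o(\sigma^{-1/2})\|Q\|+C\int_{t-\kappa}^t|Q|.\tag{12}
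$$

Now let $Q$ be as in (5). Cut time at $0$ and at $t_m=t_1+(m-1)\delta_0\sigma$, $m\ge1$. By averaging, we can choose $t_1\in[\delta_0\sigma/2,\delta_0\sigma]$ so that the last terms of (12) sum to $o(\sigma^{-1/2})\|Q\|$.

Let $y_m$ be $\sigma^{-1/2}$ times the norm of $Q$ on block $m$. In $[Z_x,X_{t_m}]$, apply (9) to block $m$ and (8) to the later blocks. With (12), this gives
$$
y_m\le C\Big(\|X\|+\sigma^{-3/2}\|Q'\|+o(\sigma^{-1/2})\|Q\|+\sum_{m'>m}y_{m'}\Big).
$$
For the initial block the same bound holds because $X_0=X$. There are $O(K)$ blocks. Backward induction, followed by absorption of the $o(\cdot)$ term, yields
$$
\sigma^{-1/2}\|Q\|\le C_K\big(\|X\|+\sigma^{-3/2}\|Q'\|\big).
$$
The assumed constant $c$ affects only how large $\sigma$ must be. It does not enter $C_K$. This proves (7) with a constant $c_K$, and hence $\mathrm P(K\sigma,c_K)$.

For (11), take $Q=1_{[0,t]}$. Then $X=Z_x(t)-Z_x$ and $\|X\|^2=2(1-A^\Omega_x(t))$. When $t\le\delta_0\sigma$, use (8) and (9). For larger $t$, apply (12) at time $t-\delta_0\sigma/2$. Its left side is at least a constant by (9), so $\|X\|\ge c$. Lemma 2 transfers these bounds to $A_x$. $\blacksquare$

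## VI. Time evolution of the density

### Kinetic equation

Fix a site $x$ at distance more than $\ell$ from the ends, and take $\Omega=[x-\ell,x+\ell]$. Cut a fixed multiple of the time $\sigma$ into blocks at $t_m=m\delta\sigma$, with $\delta\le\delta_0$. In this section $o(1)$ means that first $\sigma\to\infty$ and then $\varepsilon\to0$, with the other parameters fixed.

In block $m$, add to each $\xi_y$ the field $\zeta_{ym}\psi_m(s)$. The $\zeta_{ym}$ are independent standard normal variables, and
$$
\psi_m(s)=\varepsilon\sigma\,\rho\Big(\frac{s-t_m}{\delta\sigma}\Big),\qquad\rho(z)=[z(1-z)]^{3/4}.
$$
Also apply a kick at each site of $\Omega$ and each $t_m>0$, independently with probability $1/2$. The total shift satisfies $\mathbb E\|\psi'\|=o(1)\sqrt\sigma$. By Lemmas 4 and 5, it changes the autocorrelation by $o(1)$.

Averaging over the kicks gives the channel $\mathcal P$ that dephases all sites of $\Omega$. Let $U_m$ be the evolution over block $m$, and put
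$$
\Phi_m(O)=\mathcal P\,\mathbb E_\zeta\,U_m^\dagger OU_m,\qquad a_y(m)={\rm tr}\big(Z_x\,\Phi_0\cdots\Phi_{m-1}Z_y\big).
$$
Each $\Phi_m$ contracts $\|\cdot\|_{\rm tr}$. Bessel's inequality and Lemma 2 therefore give
$$
\sum_ya_y(m)^2\le1,\qquad A_x(t_m)=\mathbb E\,a_x(m)+o(1).\tag{13}
$$

Let $p_s$ be the centred normal density with standard deviation $s$. For a bond $b=(y,y')$, define
$$
\lambda_{bm}=2\pi\int_{t_m}^{t_{m+1}}p_{\sqrt2\,\psi_m(s)}\big(\xi_y(s)-\xi_{y'}(s)\big)\,ds .
$$
This measures the time that the bond spends at resonance.

**Lemma 6.** *For $|y-x|<\ell$,*
$$
a_y(m+1)-a_y(m)=\sum_{y'=y\pm1}\lambda_{(y,y')m}\big(a_{y'}(m)-a_y(m)\big)+e_{ym},\qquad\mathbb E|e_{ym}|\le C\delta^{5/4}+o(1).\tag{14}
$$

*Proof.* Expand $U_m^\dagger Z_yU_m=Z_y+\sum_nY_n$ in the hopping at $y$, with $Q=1$. Odd orders change $n_y$ and are removed by $\mathcal P$. By (8), the orders $n\ge4$ contribute at most $C\delta^{5/4}$. The remaining term satisfies
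$$
\mathbb E_{\zeta_y}Y_2=2\iint e^{-\frac12(\int_{s'}^s\psi_m)^2}\,[T^-(s'),T^+(s)]\,ds\,ds',
$$
where both integrals run over the block and the operators have $\zeta_{ym}=0$.

Put $s'=t_m+\delta\sigma z$ and $s-s'=r/\sigma$, so that $ds\,ds'=\delta\,dz\,dr$. Since $\rho$ is concave, the Gaussian factor is at most $e^{-\varepsilon^2\rho(z)^2r^2/8}$. This is integrable because $1/\rho$ is. At fixed $(z,r)$, the error in (10) vanishes as $\sigma\to\infty$. The fields may also be frozen at time $s'$ in the phase, since $\mathbb E(\xi_y(s)-\xi_y(s'))^2\le Cr^2$. Dominated convergence and integration over $r$ give
$$
\mathbb E_{\zeta_y}Y_2=\sum_{y'=y\pm1}\int f_{y'}(s)\,U_d(s)^\dagger\big(Z_{y'}-Z_y-2Z_yS^+_{y''}S^-_{y'}\big)U_d(s)\,ds+o(1).
$$
Here $y''$ is the other neighbour of $y$, and
$$
f_{y'}(s)=2\pi\,p_{\psi_m(s)}\big(\xi_y(s)-\xi_{y'}(s)-\zeta_{y'm}\psi_m(s)\big).
$$

The evolution $U_d$ conserves $Z_y$. The operator $D(s)=U_d(s)^\dagger Z_{y'}U_d(s)-Z_{y'}$ does not depend on $\xi_y$, and $\|D(s)\|\le C\sqrt\delta$ by (8). The evolved three-site term anticommutes with $Z_{y'}+D(s)$, so after applying $\mathcal P$ its norm is at most $C\|D(s)\|_{\rm tr}$.

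The average of $f_{y'}(s)$ over $\xi_y$ is at most $C/\sigma$. Dropping both $D$ and the three-site term therefore costs at most $C\delta^{3/2}$ in $\mathbb E\|\cdot\|_{\rm tr}$. Finally, the average of $\int f_{y'}$ over $\zeta_{y'm}$ is $\lambda_{(y,y')m}$. Pairing with $\Phi_{m-1}^*\cdots\Phi_0^*Z_x$, which has $\|\cdot\|_{\rm tr}\le1$, gives (14). $\blacksquare$

The next lemma, proved in Appendix B, says that every bond eventually comes into resonance.

**Lemma 7.** *We have $\mathbb E\lambda_{bm}\le C\delta$ and $\mathbb E\min(\lambda_{bm}^2,1)\le C\delta^{3/2}+o(1)$. For a window of $K_1/\delta$ consecutive blocks,*
$$
\mathbb P\Big(\sum_m\lambda_{bm}<1\Big)\le f(K_1)+o(1),
$$
*where $f$ depends only on $V$ and $f(K_1)\to0$ as $K_1\to\infty$.*

### Proof of Theorem 2

*Part (a).* The two-sided bound is (11). Put $M=L^{-1}\sum_jZ_j(t)Z_j$, so that $I_\nu(t)=\langle\nu|M|\nu\rangle$. On positive operators, ${\rm tr}_{1/2}\le2\sqrt L\,{\rm tr}$. Lemma 1 therefore gives
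$$
\mathbb E\,{\rm tr}_{1/2}|M-A(t)|^2\le2e^{2C_K\sigma^{3/2}}L^{-1/2}\to0 .\tag{15}
$$

*Part (b).* Take integers $n$, $K_1\le K$ and $1/\delta$, and run (14) up to time $(K+K_1)\sigma$. Put $\chi_y=(1-|y-x|/\ell)_+$ and $\tilde a=\chi a$. With $\nabla_b$ the difference across $b=(y,y')$,
$$
\nabla_b(\chi^2a)\,\nabla_ba=(\nabla_b\tilde a)^2-a_ya_{y'}(\nabla_b\chi)^2 .
$$
The increment in (14) has modulus at most 2, so its square is at most $C\sum_{b\ni y}\min(\lambda_{bm}^2,1)+4|e_{ym}|$. Summing the increments of $\sum_y\tilde a_y^2$, which starts at 1, and using Lemma 7, we get
$$
2\,\mathbb E\sum_{m,b}\lambda_{bm}\big(\nabla_b\tilde a(m)\big)^2\le1+\frac{CK}\ell+C\ell K\delta^{1/4}+o(1).\tag{16}
$$
For large $\ell$ and then small $\delta$, the right side is at most 2.

Consider the window of $K_1/\delta$ blocks starting at $m_0$. Let $\mathcal T$ be the sum over this window of all $\lambda_{bm}|\nabla_ba(m)|$ and $|e_{ym}|$ within distance $n+1$ of $x$. In this region $|\nabla a|\le2|\nabla\tilde a|+2/\ell$. By Cauchy–Schwarz and (16), the average of $\mathbb E\mathcal T$ over $0\le m_0<K/\delta$ is at most
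$$
CK_1\sqrt{n/K}+CnK_1\big(\ell^{-1}+\delta^{1/4}\big)+o(1).
$$

By (14), each of $a_x,\dots,a_{x+n}$ changes by at most $\mathcal T$ during the window. For a bond between these sites, with $\bar\lambda_b=\sum_m\lambda_{bm}$, it follows that
$$
\bar\lambda_b\,|\nabla_ba(m_0)|\le\mathcal T+2\bar\lambda_b\mathcal T .
$$
If all $n$ bonds have $\bar\lambda_b\ge1$, the values $a_x(m_0),\dots,a_{x+n}(m_0)$ lie within $3n\mathcal T$ of each other. Since $\sum_ya_y^2\le1$, we conclude that
$$
\mathbb E|a_x(m_0)|\le n^{-1/2}+nf(K_1)+3n\,\mathbb E\mathcal T+o(1).
$$

Within a block, $A_x$ varies by at most $C\sqrt\delta$, by (11). Use (13), and let $\sigma\to\infty$, $\varepsilon\to0$, $\delta\to0$ and $\ell\to\infty$, in this order. The sites near the ends form a vanishing fraction, so
$$
\limsup_{\sigma\to\infty}\frac1{K\sigma}\int_0^{K\sigma}|A(t)|\,dt\le n^{-1/2}+nf(K_1)+Cn^{3/2}K_1K^{-1/2}.
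$$
Letting $K\to\infty$, then $K_1\to\infty$, then $n\to\infty$ proves (b).

*Part (c).* The function $t\mapsto\mathbb E\,{\rm tr}_{1/2}M$ is even and positive definite. Its spectral weight at zero frequency is $\mathcal M$. This weight is at most the average of the function against the Fejér weight $(1-|t|/K\sigma)_+/K\sigma$, whose Fourier transform is nonnegative. By (15),
$$
\mathcal M\le\frac2{K\sigma}\int_0^{K\sigma}|A(t)|\,dt+o(1).
$$
Part (b) completes the proof. $\blacksquare$

## VII. Conclusions and Discussions

At $\alpha=1/2$ the chain (1) has no MBL phase. For a typical Fock state, the imbalance tends to one if $L\to\infty$ is taken first, and to zero if the infinite-time average is taken first. Both statements hold for every bounded potential.

The growing local fields have two effects. They put almost every bond out of resonance at a given instant, which freezes the chain for a time of order $\sigma$. They also fluctuate by their full size over that time, because they are generated by the particles that do move. Every bond is eventually swept through resonance, and the density follows the heat equation (14).

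These results do not contradict the finite-size data of Ref. [7]. At $L=24$ one has $\sigma\approx1.9$, far below the potential strengths at which localization was seen. Our theorem shows that this plateau cannot persist for typical initial states as $L$ grows. It also shows that a critical potential defined by nonzero infinite-time memory must diverge with $L$.

Several questions remain open. For a fixed $\alpha>1/2$ we have shown only that the memory is small near $1/2$, not that it vanishes. For $\alpha<1/2$ we have only the lower bound of order $L^{1/2-\alpha}$ on the relaxation time. Our proof of decay concerns typical Fock states and does not cover the CDW itself. We have not determined the level statistics or the transport exponent.

## Appendix A

Here we prove Lemmas 1 and 2. The use of matrix moment inequalities to bound operator growth with random couplings is in the spirit of Ref. [16]. Throughout, times are at most $K\sigma$, and $\Lambda$ denotes a quantity of the form $e^{C_K\sigma^{3/2}}$, which may change from line to line.

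**Influence of one site.** Let $G$ be any Hamiltonian obtained from $H$ by deleting a nonrandom set of hopping and interaction terms. Obtain $G'_a$ by also deleting the hopping at $a$, and $G''_a$ by deleting both the hopping and the interactions at $a$. Write $Z_j^G(s)=e^{iGs}Z_je^{-iGs}$, and define
$$
u_{aj}(t)=\sup_{G,\,|s|\le t}\|Z_j^G(s)-Z_j^{G'_a}(s)\|_4,\qquad v_{aj}(t)=\sup_{G,\,|s|\le t}\|Z_j^G(s)-Z_j^{G''_a}(s)\|_4 .
$$
The operator $Z_j^{G'_a}$ commutes with $n_a$, and $Z_j^{G''_a}$ commutes with every operator at $a\ne j$. Thus, for $O_a$ at $a$ with operator norm at most one,
$$
\|[n_a,Z_j^G]\|_4\le2u_{aj},\qquad\|[O_a,Z_j^G]\|_4\le2(v_{aj}+\delta_{aj}).
$$

Moreover, $Z_j^{G''_a}$ is independent of the $V_{ak}$. For any operators $O_k$ with this independence, expanding the fourth power and applying Hölder's inequality gives
$$
\Big\|\sum_kV_{ak}O_k\Big\|_4\le C\Big(\sum_k\|O_k\|_4^2\Big)^{1/2}.
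$$
Duhamel's formula, with the smaller Hamiltonian inside the commutator, now yields
$$
u_{aj}(t)\le C\int_0^t\sum_{|b-a|\le1}(v_{bj}+\delta_{bj})\,ds,\qquad v_{aj}(t)\le u_{aj}(t)+C\int_0^t\Big(\sum_kg_{ak}^2u_{kj}^2\Big)^{1/2}ds.\tag{A1}
$$

Let $u,v$ denote either the $\ell^2$ norms over $a$ at fixed $j$, or the suprema over $a$ of the $\ell^2$ norms over $j$. In both cases
$$
u\le C\int(v+1),\qquad v\le u+C\sigma\int u .
$$
Gronwall's inequality for $\sqrt\sigma\,u+v+1$ bounds it by $e^{C\sqrt\sigma t}$. Consequently the matrix
$$
\Theta_{aj}=\sum_{|b-a|\le1}\Big[\delta_{bj}+u_{bj}+v_{bj}+\Big(\sum_kg_{bk}^2u_{kj}^2\Big)^{1/2}\Big],
$$
evaluated at $t=K\sigma$, satisfies
$$
\sum_a\Theta_{aj}^2\le\Lambda,\qquad\sum_j\Theta_{aj}^2\le\Lambda.\tag{A2}
$$

**Proof of Lemma 1.** Fix $t\ge0$; negative times are treated identically. For $0\le s\le t$, define
$$
\mathsf u_a(s)=\sup_G\Big\|\sum_jw_j\big(Z_j^G(s)-Z_j^{G'_a}(s)\big)Z_j^G(s-t)\Big\|,
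$$
and define $\mathsf v_a(s)$ in the same way with $G''_a$. Put $e_a=\sum_j|w_j|\Theta_{aj}^2$. The Schur test and (A2) give $\|e\|_{\ell^2}\le\Lambda\|w\|_{\ell^2}$.

In sums of this form we make two kinds of change. We replace $G$ by $G'_a$ or $G''_a$ in the right-hand factor, or we move an operator at $a$ through that factor. By Hölder's inequality, each costs $\sum_j|w_j|$ times a product of two of the $L^4$ norms above, hence at most $Ce_a$.

Subtracting $Z_j^{G''_a}(s)$ inside the commutator and moving $O_a$ to the far right therefore gives
$$
\Big\|\sum_jw_j[O_a,Z_j^G(s)]Z_j^G(s-t)\Big\|\le2\mathsf v_a(s)+Ce_a .
$$
For $O_a=n_a$ we subtract $Z_j^{G'_a}(s)$ instead, and obtain the same bound with $\mathsf u_a$. Hopping terms are handled by the Leibniz rule.

Now repeat the derivation of (A1). In the Duhamel integral at time $r$, removing the outer unitary turns $Z_j^G(s-t)$ into $Z_j^G(r-t)$. We then replace this factor by its version with the smaller Hamiltonian. In the interaction term, the coefficient of $V_{ak}$ is now independent of the couplings at $a$, so the contributions add in quadrature. Thus
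$$
\mathsf u_a(s)\le C\int_0^s\sum_{|b-a|\le1}(\mathsf v_b+e_b)\,dr,
$$
$$
\mathsf v_a(s)\le\mathsf u_a(s)+C(1+s)e_a+C\int_0^s\Big(\sum_kg_{ak}^2(\mathsf u_k+e_k)^2\Big)^{1/2}dr .
$$
The same Gronwall argument gives $\|\mathsf v(t)\|_{\ell^2}\le\Lambda\|w\|_{\ell^2}$.

Let $E_a$ be the partial trace over site $a$ combined with the average over all $V_{ak}$. These are commuting orthogonal projections whose product is $\mathbb E\,{\rm tr}$. Hence the Efron–Stein inequality holds:
$$
\|M-\mathbb E\,{\rm tr}M\|^2\le\sum_a\|M-E_aM\|^2 .
$$
Take $M=\sum_jw_jZ_j(t)Z_j$. Its version evolved with $H''_a$ lies in the range of $E_a$, so $\|M-E_aM\|\le\mathsf v_a(t)$. $\blacksquare$

**Proof of Lemma 2.** Interpolate between the two models by multiplying the $\Omega$–$F$ couplings by $\sqrt\theta$ and the noise by $\sqrt{1-\theta}$. Let $A(\theta)$ be the autocorrelation at $x$. Use Gaussian integration by parts for the noise. For the couplings use
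$$
\mathbb E\,V_{yj}f(V_{yj})=\tfrac{V^2}3\,\mathbb Ef'(V_{yj})+O(\sup|f''|).
$$
With $w_{yj}=V^2g_{yj}^2/3$, this gives
$$
\begin{aligned}
A'(\theta)=-\sum_{y\in\Omega}\iint_{0<s'<s<t}\mathbb E\,{\rm tr}\Big\{Z_x\Big(&\sum_{j\in F}w_{yj}\big[(n_yn_j)(s'),[(n_yn_j)(s),Z_x(t)]\big]\\
&-\Gamma_y(s-s')\big[n_y(s'),[n_y(s),Z_x(t)]\big]\Big)\Big\}+O\big(|\Omega|\,t^3R^{-1/2}\big).
\end{aligned}
$$
The remainder uses $\sum_{j\in F}g_{yj}^3\le CR^{-1/2}$.

Let $n_j^{\rm c}(s)$ be evolved with all hopping and interaction terms touching $\Omega$ deleted. It commutes with the operators in $\Omega$ and is independent of the deleted couplings. By the argument for (A1), it differs from the interpolated evolution of $n_j$, over any time interval of length $s$, by at most
$$
\vartheta_j=CK\sigma\sum_{y\in\Omega}\Theta_{yj}
$$
in $\|\cdot\|$. This holds for all $\theta$, including $\theta=1$.

We may therefore move $n_j(s)$ and $n_j(s')$ next to each other through the operators from $\Omega$, and replace them by their evolution under $H$. By (3) and (A2), the total cost is at most
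$$
C\sum_jw_{yj}\vartheta_j\le C_\Omega\Lambda R^{-1/2}.
$$
Since $n_j=(1+Z_j)/2$ and the $Z_j(s)$ are orthonormal, Lemma 1 gives
$$
\Big\|\sum_jw_{yj}n_j(s)n_j(s')-\Gamma_y(s-s')\Big\|\le\Lambda R^{-1/2}.
$$
The two terms in $A'(\theta)$ thus cancel up to $C_\Omega\Lambda R^{-1/2}\le e^{-\sigma^{7/4}/3}$. $\blacksquare$

## Appendix B

Here we prove the first bound in (8) and Lemma 7.

**Bound on the expansion.** We have $T^\pm(s)=e^{\pm i\int_0^s\xi_x}\tilde T^\pm(s)$. The operators $\tilde T^\pm$ have operator norm at most 2 and are independent of $\xi_x$.

Expand $\|Y_n\|^2$ into at most $C^n$ terms, each with $2n$ ordered times $s_k$ and signs $\epsilon_k=\pm1$. A term has nonzero trace only if the signs alternate along the operator product and sum to zero. Averaging over $\xi_x$ gives the weight $e^{-\mathcal V_x(q)/2}$, where
$$
q(s)=\sum_{s_k>s}\epsilon_k .
$$
In each of the two nested commutators, the factors with $s_k>s$ are consecutive. Hence $|q|\le2$ and $\sigma^{-1}\|q\|^2\le4\delta$.

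Let $P(s)$ be the integral of $q$ from the earliest time, and $P_*$ its final value. By (6), the weight is at most
$$
C\exp\Big(-c\sigma^2P_*^2-c\sigma\int P^2\Big).
$$
Adding an independent Gaussian field only decreases the weight, and deleting hopping terms does not affect this bound.

Bound the two factors of $Q$ by $|Q(s)Q(s')|\le\frac12(Q(s)^2+Q(s')^2)$. Integrating the time that carries $Q^2$ gives $\|Q\|^2$. It remains to integrate over the $2n-1$ gaps $r_k$. They sum to at most $\delta\sigma$, so we may insert the factor $e^{1-\sum r_k/\delta\sigma}$.

Call a gap *flat* if $q=0$ on it and *sloped* otherwise. The first and last gaps are sloped, and two flat gaps are never adjacent. Integrate from the last gap backwards. The following bounds are uniform in the incoming value of $P$.

- The last gap gives $C/\sigma$, from the factor $e^{-c\sigma^2P_*^2}$.
- A sloped gap followed by a flat one gives at most
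$$\int dP\int_0^\infty dr\,e^{-r/\delta\sigma-c\sigma P^2r}=C\sqrt\delta .$$
- Any other sloped gap has $\int P^2\ge r^3/12$ and gives $C\sigma^{-1/3}\le C\delta^{1/4}$.

The product is at most $C^n\sigma^{-1}\delta^{(2n-2)/4}$, as required. $\blacksquare$

**Proof of Lemma 7.** The bound on $\mathbb E\lambda_{bm}$ holds because $\xi_y-\xi_{y'}$ has variance at least $c\sigma^2$.

Consider the covariances of $\sigma^{-1}(\xi_y-\xi_{y'})(\sigma\tau)$ as functions of $\tau$. By (4) and (11), they converge locally uniformly along subsequences. Every limit $\gamma$ satisfies
$$
\gamma\ge0,\qquad c\le\gamma(0)\le C,\qquad c\min(|\tau|,1)\le\gamma(0)-\gamma(\tau)\le C|\tau|.\tag{B1}
$$
These covariances form a compact family. Let $\Delta(\tau)$ be the corresponding Gaussian process. Along the subsequence, sums of $\lambda_{bm}$ over consecutive blocks converge in law to $2\pi\int p_{\sqrt2\varepsilon\rho}(\Delta(\tau))\,d\tau$, with $\rho$ repeated in each block.

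By (B1), the covariance matrix of $\Delta(\tau)$ and $\Delta(\tau')$ has determinant at least $c\min(|\tau-\tau'|,1)$. Its inverse square root is locally integrable and dominates the joint densities, with or without smoothing. As $\varepsilon\to0$, the smoothed integrals therefore converge in $L^2$, uniformly over the family, to $2\pi$ times the local time $\mathcal L$ of $\Delta$ at zero. This is Berman's argument [17]. It also gives $\mathbb E\mathcal L[0,\delta]^2\le C\delta^{3/2}$, which proves the second claim.

For the last claim, split $\Delta=\Delta_a+\Delta_c$ into independent parts with atomic and atomless spectral measures. The part $\Delta_c$ has a nonzero variance $s_c^2$. Otherwise $\gamma$ would be almost periodic and would return arbitrarily close to $\gamma(0)$ at large times, contradicting (B1).

We use two standard facts [18]. A stationary Gaussian process with atomless spectral measure is weakly mixing. The invariant events of the product of a weakly mixing flow with another flow are, up to null sets, events of the second flow. Hence the invariant $\sigma$-algebra $\mathcal I$ is generated by events of $\Delta_a$. Furthermore,
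$$
\mathbb E\big(\mathcal L[0,1]\,\big|\,\Delta_a\big)=\int_0^1p_{s_c}(\Delta_a(\tau))\,d\tau>0 .
$$
Birkhoff's theorem gives $\mathcal L[0,K_1]/K_1\to\mathbb E(\mathcal L[0,1]\,|\,\mathcal I)>0$ almost surely. Thus $\mathbb P(2\pi\mathcal L[0,K_1]\le1)$ decreases to zero.

This probability is upper semicontinuous in $\gamma$, by the uniform $L^2$ approximation above. Dini's theorem makes its convergence uniform on the compact family (B1). Its supremum over that family is the required $f(K_1)$. $\blacksquare$
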